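\documentclass[reqno, 10pt]{amsart}

\usepackage[top=4cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The $1/N$ rate of convergence in Hartree dynamics]{A Short Proof of the $1/N$ Rate of Convergence in Nonlinear Hartree Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $N$ Bosons in the mean-field regime with factorized $H^1$ initial data, the one-particle marginal stays within $Ce^{Kt}/N$ of the Hartree state in trace norm. We give an elementary proof of this theorem of Chen and Lee for interactions in $L^3(\R^3)+L^\infty(\R^3)$, which also covers the Coulomb potential. It consists of two Gronwall estimates on the $N$-particle space and uses no Fock space, auxiliary dynamics, dispersive estimate or regularization of the potential.
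\end{abstract}

\maketitle

\section{Introduction and Main Result}

\subsection{Setting and history of the problem}

When many Bosons interact weakly, each of them moves approximately in the average field of the others, and the linear many-body evolution can be replaced by a nonlinear equation for one particle. This paper concerns the error made in that replacement.

Let $V$ be a real, even function on $\R^3$, and write $V_{ij}=V(x_i-x_j)$. The Hamiltonian
\begin{equation}
H_N := H_0 + \frac1N\sum_{i<j}^N V_{ij}, \qquad H_0 := -\sum_{j=1}^N \Delta_j,
\end{equation}
acts on the symmetric functions in $L^2(\R^{3N})$. Given $\varphi\in H^1(\R^3)$ with $\|\varphi\|=1$, we compare $\psi_t := e^{-itH_N}\varphi^{\otimes N}$ with the solution of the Hartree equation
\begin{equation}\label{Hartree}
i\partial_t\varphi_t = -\Delta\varphi_t + (V*|\varphi_t|^2)\varphi_t, \qquad \varphi_0=\varphi.
\end{equation}
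The comparison is made through the marginal densities $\gamma^{(k)}_{N,t} := \Tr_{k+1,\dots,N}|\psi_t\rangle\langle\psi_t|$.

The convergence of $\gamma^{(1)}_{N,t}$ to $|\varphi_t\rangle\langle\varphi_t|$ was derived from the BBGKY hierarchy by Spohn \cite{S} for bounded potentials and by Erd\H{o}s and Yau \cite{EY} for the Coulomb potential. Rodnianski and Schlein \cite{RS} obtained the rate $N^{-1/2}$ with the coherent states of Hepp \cite{H} and Ginibre and Velo \cite{GV}. Pickl \cite{P} and Knowles and Pickl \cite{KP} reached the same rate by a short argument that counts the particles outside $\varphi_t$.

The optimal rate $1/N$ is due to Erd\H{o}s and Schlein \cite{ES} for bounded potentials and to Chen and Lee \cite{CL} for $V\in L^3+L^\infty$. It was extended to $V^2\le D(1-\Delta)$ by Chen, Lee and Schlein \cite{CLS}, and to $V\in L^2+L^\infty$ by Chen, Lee and Lee \cite{CLL}. These three papers on singular potentials work in Fock space and compare the fluctuation dynamics with a second, simpler dynamics.

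Two later works are closest to ours. Mitrouskas, Petrat and Pickl \cite{MPP} prove the rate $1/N$ for $V^2\le D(1-\Delta)$ without leaving the $N$-particle space. They approximate $\psi_t$ in norm by an auxiliary Bogoliubov evolution, using three moments of the number of excitations, and then exploit the parity conserved by that evolution. (Their theorem assumes $\varphi\in H^2$, and a remark indicates the changes needed for $H^1$.) Paul, Pulvirenti and Simonella \cite{PPS} need no auxiliary evolution. They estimate a full hierarchy of correlation errors, under the assumption that $V$ is bounded.

Here we show that, even for singular $V$, the first BBGKY equation and one second moment are enough.

\subsection{Notations and tools to be used}

Inner products are antilinear in the first argument, and $\|\cdot\|$ denotes the $L^2$ norm or the operator norm. If $B$ is a one-particle operator, $B_j$ is its action on $x_j$. Following \cite{P,KP}, and suppressing the time dependence, we set
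\begin{equation}
p := |\varphi_t\rangle\langle\varphi_t|, \qquad q := 1-p, \qquad \N := \sum_{j=1}^N q_j, \qquad U := V*|\varphi_t|^2 .
\end{equation}
We also write
\begin{equation}
Q := q_1q_2, \qquad P := 1-Q, \qquad \delta(t) := \Tr\big|\gamma^{(1)}_{N,t}-p\big| .
\end{equation}
Since $\delta\le 2$, the case $N=1$ of the theorem below is trivial, and we take $N\ge2$.

The potential is assumed to satisfy, for some $D\geq 0$,
\begin{equation}\label{assumption}
\|Vf\|^2\le D\|f\|_{H^1}^2 \qquad\text{for all } f\in H^1(\R^3).
\end{equation}
If $V=V_1+V_2$ with $V_1\in L^3$ and $V_2\in L^\infty$, the H\"older and Sobolev inequalities give \eqref{assumption} with $D=(c\|V_1\|_{L^3}+\|V_2\|_{L^\infty})^2$, where $c$ is an absolute constant.

We take for granted only the standard existence theory under \eqref{assumption}. The operator $H_N$ is self-adjoint with form domain $H^1$, so $\psi_t$ is continuous in $H^1$ and conserves its norm and energy. Equation \eqref{Hartree} has a unique global solution in $C(\R;H^1)$, which conserves $\|\varphi_t\|$ and $\|\nabla\varphi_t\|^2+\frac12\langle\varphi_t,U\varphi_t\rangle$ (see \cite{C} and Remark 1.3 of \cite{RS}).

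Energy conservation gives the following bounds, which are checked in Section \ref{sec:energy}.

\begin{lem}\label{energy}
Let $L := \big(3D\|\varphi\|_{H^1}^2+D^2\big)^{1/2}$. For all $t$ and every bounded one-particle operator $A$,
\begin{equation}\label{L bounds}
\|V_{12}p_1\|=\|V_{12}p_2\|\le L, \qquad \|U\|_{L^\infty}\le L, \qquad \|V_{12}A_1\psi_t\|\le L\|A\|.
\end{equation}
\end{lem}

All time derivatives are taken in the interaction picture. The functions $V_{ij}\psi_t$ and $U\varphi_t$ are continuous in $L^2$, so by Duhamel's formula $e^{itH_0}\psi_t$ and $e^{-it\Delta}\varphi_t$ are $C^1$ in $L^2$, with
\begin{equation}\label{interaction picture}
i\partial_t\, e^{itH_0}\psi_t = e^{itH_0}\frac1N\sum_{i<j}V_{ij}\psi_t, \qquad i\partial_t\, e^{-it\Delta}\varphi_t = e^{-it\Delta}U\varphi_t .
\end{equation}

Finally, both of our estimates rest on one identity. If $T$ is a two-particle operator such that $Tp_1$ and $Tp_2$ are bounded, then
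\begin{equation}\label{identity}
PTP = p_1Tp_1+p_2Tp_2-p_1p_2Tp_1p_2+p_1q_2Tq_1p_2+q_1p_2Tp_1q_2 .
\end{equation}
To verify it, substitute $P=p_1p_2+p_1q_2+q_1p_2$ on the left, and $p_1=p_1p_2+p_1q_2$ and $p_2=p_1p_2+q_1p_2$ in the first two terms on the right.

\subsection{Main theorem}

\begin{thm}\label{main theorem}
Let $V$ be real and even and satisfy \eqref{assumption}, and let $\varphi\in H^1(\R^3)$ with $\|\varphi\|=1$. Then, for all $N$ and all $t\ge0$,
\begin{equation}\label{main bound}
\Tr\Big|\gamma^{(1)}_{N,t}-|\varphi_t\rangle\langle\varphi_t|\Big| \le \frac{2e^{16Lt}}{N},
\end{equation}
with $L$ as in Lemma \ref{energy}. In particular, \eqref{main bound} holds for $V=V_1+V_2\in L^3(\R^3)+L^\infty(\R^3)$, with $L$ depending only on $\|\varphi\|_{H^1}$, $\|V_1\|_{L^3}$ and $\|V_2\|_{L^\infty}$.
\end{thm}

\begin{remark}
The last statement is Theorem 1.1 of \cite{CL}. Under \eqref{assumption}, which admits $V(x)=\pm|x|^{-1}$ by Hardy's inequality, the result is Theorem 1.1 of \cite{CLS}. Our contribution is the proof. We do not treat the larger class of potentials in \cite{CLL}.
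\end{remark}

\begin{remark}\label{higher}
For $k\le N$ we also have $\Tr\big|\gamma^{(k)}_{N,t}-|\varphi_t\rangle\langle\varphi_t|^{\otimes k}\big|\le 16k^2e^{16Lt}/N$. This is deduced from the case $k=1$ in Section \ref{sec:higher}.
\end{remark}

\subsection{Outline of the idea}

The counting method gives $\|q_1\psi_t\|=O(N^{-1/2})$. It misses the optimal rate because the terms $\langle\psi_t,p_1A_1q_1\psi_t\rangle$, which contain a single $q$, are then estimated by the Schwarz inequality. We do not estimate these terms separately. They are bounded by $\delta(t)$ itself, so they can be left on the right side of a Gronwall inequality for $\delta(t)$. All other terms contain two factors $q$ and are of order $1/N$. That the one-particle error is driven by a two-particle quantity of order $1/N$ is also the mechanism of \cite{PPS}.

The singularity of $V$ is harmless whenever $V_{12}$ stands next to $p_1$ or $p_2$. Only one term is not of this kind, namely $\langle\psi_t,A_1V_{12}Q\psi_t\rangle$. In that term $\|Q\psi_t\|$ already supplies the whole factor $1/N$. We can therefore move $V_{12}$ to the other side, where no smallness is needed and energy conservation suffices. This is why no regularity estimate for the excitations is required.

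\subsection{Arrangement of the paper}

\begin{enumerate}
\item In Section \ref{sec:closure} we prove a fixed-time estimate that closes the first BBGKY equation.

\begin{prop}\label{closure}
For every self-adjoint one-particle operator $A$ with $\|A\|\le1$,
\begin{equation}
\big|\langle\psi_t,A_1V_{12}\psi_t\rangle-\langle\varphi_t,AU\varphi_t\rangle\big| \le 8L\,\delta(t)+3L\,\|Q\psi_t\| .
\end{equation}
\end{prop}

\item In Section \ref{sec:moment} we bound the remainder.

\begin{prop}\label{moment}
For $t\ge0$, we have $N\|Q\psi_t\|\le\|\N\psi_t\|\le e^{10Lt}$.
\end{prop}

Moment bounds of this type are known; see Proposition 3.3 of \cite{RS}, Lemma 2.3 of \cite{MPP} and, for exponential moments, \cite{GRD}. We give a complete proof. It is a condensed form of the counting argument of \cite{P,KP,MPP}, from which we borrow the subtraction of the mean field and the shift of the weight.

\item Section \ref{sec:main} combines the two propositions to prove Theorem \ref{main theorem}. Sections \ref{sec:energy} and \ref{sec:higher} contain the proofs of Lemma \ref{energy} and Remark \ref{higher}.
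\end{enumerate}

\section{Closing the First BBGKY Equation}\label{sec:closure}

\begin{proof}[Proof of Proposition \ref{closure}]
Write $\psi=\psi_t$, $\gamma=\gamma^{(1)}_{N,t}$ and $\delta=\delta(t)$. Since $qp=0$,
\begin{equation}\label{one q}
\|q_j\psi\|^2=\Tr q(\gamma-p)\le\delta .
\end{equation}
If $B$ is a bounded one-particle operator, then $B_1$ commutes with $q_2$, and so
\begin{equation}\label{one body}
\big|\langle\psi,B_1p_2\psi\rangle-\langle\varphi_t,B\varphi_t\rangle\big| = \big|\Tr B(\gamma-p)-\langle q_2\psi,B_1q_2\psi\rangle\big| \le 2\|B\|\delta .
\end{equation}
By the symmetry of $\psi$, the same holds for $p_1B_2$.

Let $T:=A_1V_{12}$ and $\tau:=\langle\varphi_t^{\otimes2},T\varphi_t^{\otimes2}\rangle=\langle\varphi_t,AU\varphi_t\rangle$. By \eqref{L bounds} we have $\|Tp_j\|\le L$ for $j=1,2$, and hence $\|TP\|\le2L$, because $P=p_1+p_2q_1$. We split
\begin{equation}
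T=PTP+QTP+TQ .
\end{equation}
The last two terms are bounded using \eqref{L bounds}:
\begin{equation}\label{Q terms}
|\langle\psi,QTP\psi\rangle|\le2L\|Q\psi\|, \qquad |\langle\psi,TQ\psi\rangle|=|\langle V_{12}A_1\psi,Q\psi\rangle|\le L\|Q\psi\| .
\end{equation}

For $PTP$ we use \eqref{identity}. Since $p$ has rank one, each of $p_1Tp_1$, $p_2Tp_2$ and $p_1p_2Tp_1p_2$ has the form $p_1B_2$ or $B_1p_2$, with $\|B\|\le L$ and $\langle\varphi_t,B\varphi_t\rangle=\tau$. By \eqref{one body}, the expectation of each is within $2L\delta$ of $\tau$, and they enter \eqref{identity} with the signs $+,+,-$. The two remaining terms have a factor $q$ on each side, so by \eqref{one q} the expectation of each is at most $L\delta$ in absolute value. Thus
\begin{equation}
|\langle\psi,PTP\psi\rangle-\tau|\le8L\delta .
\end{equation}
Together with \eqref{Q terms}, this proves the proposition.
\end{proof}

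\section{Second Moment of the Number of Excitations}\label{sec:moment}

\begin{proof}[Proof of Proposition \ref{moment}]
Write $\psi=\psi_t$ and $n:=\|\N\psi\|$. Since $0\le\N\le N$, symmetry gives
\[
N(N-1)\|Q\psi\|^2=\langle\psi,(\N^2-\N)\psi\rangle\le\frac{N-1}{N}\,n^2,
\]
which is the first inequality, $N\|Q\psi\|\le n$.

By \eqref{interaction picture}, the operator $e^{itH_0}\N^2e^{-itH_0}$ is $C^1$ in norm, with derivative $-ie^{itH_0}[\sum_jU_j,\N^2]e^{-itH_0}$. Set $W:=V_{12}-U_1-U_2$. Since $\psi$ and $\N^2\psi$ are symmetric,
\begin{equation}\label{derivative}
\begin{aligned}
\frac{d}{dt}n^2 &= 2\im\Big\langle\N^2\psi,\Big(\frac1N\sum_{i<j}V_{ij}-\sum_jU_j\Big)\psi\Big\rangle \\
&= (N-1)\im\langle\N^2\psi,W\psi\rangle-2\im\langle\N^2\psi,U_1\psi\rangle .
\end{aligned}
\end{equation}
As $\langle\N\psi,U_1\N\psi\rangle$ is real and $[\N,U_1]=[q_1,U_1]$, the last term satisfies
\begin{equation}\label{U term}
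2|\im\langle\N^2\psi,U_1\psi\rangle|=2|\im\langle\N\psi,[q_1,U_1]\psi\rangle|\le4Ln .
\end{equation}

To treat the term with $W$, let $S:=p_1+p_2$. The operator $\N+S=2+\sum_{j\ge3}q_j$ does not act on $x_1$ or $x_2$, so it commutes with $W$, and $\langle(\N+S)^2\psi,W\psi\rangle$ is real. Put
\[
R:=(\N+S)^2-\N^2=S(2\N+S).
\]
Then $R=PR$, and therefore
\begin{equation}\label{W term}
\im\langle\N^2\psi,W\psi\rangle=\im\langle\psi,WR\psi\rangle=\im\langle\psi,PWPR\psi\rangle+\im\langle Q\psi,WR\psi\rangle .
\end{equation}

The first term on the right vanishes. Indeed, $p_2V_{12}p_2=U_1p_2$ and $p_1V_{12}p_1=U_2p_1$, so $p_jWp_j=-\mu p_j$ for $j=1,2$, where $\mu:=\langle\varphi_t,U\varphi_t\rangle$. Hence \eqref{identity} becomes
\[
PWP=-\mu P+p_1q_2Wq_1p_2+q_1p_2Wp_1q_2 .
\]
This bounded self-adjoint operator commutes with $S$, because $S$ equals $1$ on the ranges of $p_1q_2$ and $q_1p_2$. It also commutes with $\N+S$. It thus commutes with $R$, and $\langle\psi,PWPR\psi\rangle$ is real.

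For the second term in \eqref{W term}, the bounds \eqref{L bounds} give $\|WS\|\le6L$, so
\begin{equation}\label{QW term}
(N-1)|\langle Q\psi,WR\psi\rangle|\le N\|Q\psi\|\,\|WS\|\,\|(2\N+S)\psi\|\le12Ln(n+1).
\end{equation}
Inserting \eqref{U term}--\eqref{QW term} into \eqref{derivative}, we find
\[
\frac{d}{dt}n^2\le12Ln^2+16Ln\le20L(n^2+1).
\]
Since $n=0$ at $t=0$, it follows that $n^2+1\le e^{20Lt}$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Fix $t\geq 0$ and a self-adjoint one-particle operator $A$ with $\|A\|\le1$. Let $A(s):=e^{i(s-t)\Delta}Ae^{-i(s-t)\Delta}$, which is again self-adjoint of norm at most one, and let
\[
g(s):=\langle\psi_s,A(s)_1\psi_s\rangle-\langle\varphi_s,A(s)\varphi_s\rangle .
\]
Then $g(0)=0$ and $g(t)=\Tr A\big(\gamma^{(1)}_{N,t}-|\varphi_t\rangle\langle\varphi_t|\big)$.

We differentiate $g$ with \eqref{interaction picture}, noting that $e^{-is\Delta}A(s)e^{is\Delta}$ does not depend on $s$. The potentials $V_{ij}$ with $i,j\ne1$ commute with $A(s)_1$ and do not contribute. The other $N-1$ contribute equally, by symmetry. This gives the first BBGKY equation in the form
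\begin{equation}
g'(s)=2\im\Big(\frac{N-1}{N}\langle\psi_s,A(s)_1V_{12}\psi_s\rangle-\langle\varphi_s,A(s)U\varphi_s\rangle\Big),
\end{equation}
where $U$ is evaluated at time $s$. Propositions \ref{closure} and \ref{moment} and the bound $|\langle\varphi_s,A(s)U\varphi_s\rangle|\le L$ yield
\[
|g'(s)|\le16L\,\delta(s)+\frac{6Le^{10Ls}}{N}+\frac{2L}{N}.
\]
Integrating over $[0,t]$ and taking the supremum over $A$, we obtain
\begin{equation}
\delta(t)\le\int_0^t ds\,\Big(16L\,\delta(s)+\frac{8Le^{10Ls}}{N}\Big).
\end{equation}
The function $\delta$ is continuous, so Gronwall's lemma gives
\[
\delta(t)\le\frac{8L}{N}\int_0^t ds\, e^{16L(t-s)}e^{10Ls}\le\frac{2e^{16Lt}}{N}. \qedhere
\]
\end{proof}

\section{Bounds from Energy Conservation}\label{sec:energy}

\begin{proof}[Proof of Lemma \ref{energy}]
For a function $\xi$ of at least two particles, let $\|\xi\|_*^2:=\|\xi\|^2+\|\nabla_2\xi\|^2$. Assumption \eqref{assumption} is invariant under translations of $V$. Applying it in $x_2$, with the other variables fixed, gives
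\begin{equation}\label{relative bound}
\|V_{12}\xi\|\le\sqrt D\,\|\xi\|_* .
\end{equation}
If $\|\xi\|=1$, then $|\langle\xi,V_{12}\xi\rangle|\le\|\xi\|_*^2+D/4$. Hence, for $0\le\lambda\le\frac12$,
\[
\frac12\|\xi\|_*^2-\frac D8\le\|\xi\|_*^2+\lambda\langle\xi,V_{12}\xi\rangle\le\frac32\|\xi\|_*^2+\frac D8 .
\]
The middle expression is conserved for $\xi=\psi_t$ with $\lambda=\frac{N-1}{2N}$, and for $\xi=\varphi_t^{\otimes2}$ with $\lambda=\frac12$. In both cases $\|\xi\|_*=\|\varphi\|_{H^1}$ at $t=0$, so $\|\xi\|_*^2\le3\|\varphi\|_{H^1}^2+D/2$ at all times. Thus
\[
\sqrt D\,\|\psi_t\|_*\le L, \qquad \sqrt D\,\|\varphi_t\|_{H^1}\le L .
\]

The first bound in \eqref{L bounds} now follows from \eqref{relative bound} and $\|p_2\xi\|_*\le\|\varphi_t\|_{H^1}\|\xi\|$, together with the evenness of $V$. The second follows from $|U(x)|\le\|V(x-\cdot)\varphi_t\|\le\sqrt D\,\|\varphi_t\|_{H^1}$. For the third, $A_1$ commutes with $\nabla_2$, so $\|A_1\psi_t\|_*\le\|A\|\,\|\psi_t\|_*$, and \eqref{relative bound} applies.
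\end{proof}

\section{Higher Marginals}\label{sec:higher}

This section proves Remark \ref{higher} and is not needed for Theorem \ref{main theorem}. We keep the abbreviations of Section \ref{sec:closure}. Let $A$ be a self-adjoint $k$-particle operator with $\|A\|\le1$, and let $J:=A-\langle\varphi_t^{\otimes k},A\varphi_t^{\otimes k}\rangle$, so that $\|J\|\le2$. Define the projections
\[
\Pi:=p_1\cdots p_k, \qquad E^{(j)}:=\prod_{i\le k,\ i\ne j}p_i, \qquad \Pi':=1-\Pi-\sum_{j=1}^kq_jE^{(j)} .
\]
Since $\Pi J\Pi=0$,
\[
\langle\psi,J\psi\rangle=\langle(1-\Pi)\psi,J(1-\Pi)\psi\rangle+2\re\langle\psi,\Pi J\Pi'\psi\rangle+2\sum_{j=1}^k\re\langle\psi,\Pi Jq_jE^{(j)}\psi\rangle .
\]
We have $1-\Pi\le\sum_{j\le k}q_j$ and $\Pi'\le\sum_{i<j\le k}q_iq_j$. The first two terms are therefore bounded in absolute value by $2k\delta$ and $4k\|Q\psi\|$.

In the last sum, $\Pi Jq_jE^{(j)}=B_jE^{(j)}$ for a one-particle operator $B=pBq$ with $\|B\|\le2$. As in \eqref{one body},
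\[
|\langle\psi,B_jE^{(j)}\psi\rangle|\le|\Tr B(\gamma-p)|+\|B\|\,\|(1-E^{(j)})\psi\|^2\le2k\delta .
\]
Taking the supremum over $A$, and using Theorem \ref{main theorem} and Proposition \ref{moment}, we conclude that
\[
\Tr\big|\gamma^{(k)}_{N,t}-p^{\otimes k}\big|\le6k^2\delta+4k\|Q\psi\|\le\frac{16k^2e^{16Lt}}{N}.
\]

\begin{thebibliography}{99}

\bibitem{C} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, American Mathematical Society, 2003.

\bibitem{CL} L. Chen and J. O. Lee, Rate of convergence in nonlinear Hartree dynamics with factorized initial data, \emph{J. Math. Phys.} 52 (2011), 052108; arXiv:1008.3942.

\bibitem{CLL} L. Chen, J. O. Lee and J. Lee, Rate of convergence toward Hartree dynamics with singular interaction potential, \emph{J. Math. Phys.} 59 (2018), 031902; arXiv:1708.07278.

\bibitem{CLS} L. Chen, J. O. Lee and B. Schlein, Rate of convergence towards Hartree dynamics, \emph{J. Stat. Phys.} 144 (2011), 872--903; arXiv:1103.0948.

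\bibitem{ES} L. Erd\H{o}s and B. Schlein, Quantum dynamics with mean field interactions: a new approach, \emph{J. Stat. Phys.} 134 (2009), 859--870.

\bibitem{EY} L. Erd\H{o}s and H.-T. Yau, Derivation of the nonlinear Schr\"odinger equation from a many body Coulomb system, \emph{Adv. Theor. Math. Phys.} 5 (2001), 1169--1205.

\bibitem{GV} J. Ginibre and G. Velo, The classical field limit of scattering theory for non-relativistic many-boson systems I, II, \emph{Comm. Math. Phys.} 66 (1979), 37--76, and 68 (1979), 45--68.

\bibitem{GRD} M. G. Ginzburg, S. Rademacher and G. De Palma, Exponential concentration of fluctuations in mean-field boson dynamics, arXiv:2602.16658.

\bibitem{H} K. Hepp, The classical limit for quantum mechanical correlation functions, \emph{Comm. Math. Phys.} 35 (1974), 265--277.

\bibitem{KP} A. Knowles and P. Pickl, Mean-field dynamics: singular potentials and rate of convergence, \emph{Comm. Math. Phys.} 298 (2010), 101--138.

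\bibitem{MPP} D. Mitrouskas, S. Petrat and P. Pickl, Bogoliubov corrections and trace norm convergence for the Hartree dynamics, \emph{Rev. Math. Phys.} 31 (2019), 1950024. Numbering refers to arXiv:1609.06264.

\bibitem{PPS} T. Paul, M. Pulvirenti and S. Simonella, On the size of chaos in the mean field dynamics, \emph{Arch. Ration. Mech. Anal.} 231 (2019), 285--317; arXiv:1708.07701.

\bibitem{P} P. Pickl, A simple derivation of mean field limits for quantum systems, \emph{Lett. Math. Phys.} 97 (2011), 151--164.

\bibitem{RS} I. Rodnianski and B. Schlein, Quantum fluctuations and rate of convergence towards mean field dynamics, \emph{Comm. Math. Phys.} 291 (2009), 31--61.

\bibitem{S} H. Spohn, Kinetic equations from Hamiltonian dynamics: Markovian limits, \emph{Rev. Mod. Phys.} 52 (1980), 569--615.

\end{thebibliography}

\end{document}
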